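\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Del}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}

\begin{document}
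\title[Generalized weldings and dispersionless Toda hierarchy]{Generalized conformal weldings and dispersionless Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{generalized conformal welding, dispersionless Toda hierarchy, circle homeomorphisms, tau function, Grunsky coefficients}

\begin{abstract}
Teo showed that the inverse welding maps of a $C^1$ homeomorphism of the circle solve the dispersionless Toda hierarchy, with Fourier coefficients as times. We remove the smoothness assumption from the Hirota form of this result. The times are global coordinates on the group of all orientation preserving homeomorphisms, and the free energy is locally $C^{1,1}$ in them. At every homeomorphism it has one-sided second derivatives which satisfy the dispersionless Hirota equations, and the pairs of conformal maps that occur are exactly the generalized weldings. These derivatives are unique if and only if the generalized welding is unique, as it is for quasisymmetric homeomorphisms, and they are then Fr\'echet derivatives. An example shows that the Fr\'echet statement cannot be extended to all homeomorphisms.
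\end{abstract}
\maketitle

\section{Introduction}

Let $\Homeo(S^1)$ be the group of orientation preserving homeomorphisms of the unit circle. To weld $\gamma\in\Homeo(S^1)$ is to find conformal maps $f$ of the unit disc $\Del$ and $g$ of its exterior $\Del^*$, onto the two sides of a Jordan curve, with $f=g\circ\gamma$ on $S^1$. For quasisymmetric $\gamma$ there is exactly one solution up to M\"obius maps. In general there may be none or many. Hamilton \cite{Ham} relaxed the problem by asking only for disjoint images and for equality of radial limits off a small set. Bishop \cite{Bis} proved that every $\gamma$ has such a \emph{generalized welding}, with an exceptional set $E_1\cup\gamma^{-1}(E_2)$, where $E_1$ and $E_2$ have logarithmic capacity zero.

Wiegmann and Zabrodin \cite{WZ} discovered that deformations of conformal maps are governed by the dispersionless Toda hierarchy of Takasaki and Takebe \cite{TT}. Teo \cite[Section 4]{Teo08} found such a structure for the welding of $C^1$ homeomorphisms. The times $t_n$, $n\in\Z$, are half of the Fourier coefficients of $\gamma$ and of $1/\gamma^{-1}$, and the remaining coefficients are called $v_n$. Teo constructed a free energy $\F=\log\tau$ with
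\begin{equation}\label{teo}
\frac{\pa\F}{\pa t_m}=v_m,\qquad \frac{\pa v_m}{\pa t_n}=H_{m,n},
\end{equation}
where $H$ is the weighted Grunsky matrix \eqref{H} of $(f,g)$. This is the Hirota form of the hierarchy, and the Lax equations for $(g^{-1},f^{-1})$ are deduced from it by \cite{Teo03}. The later papers \cite{Teo09,Teo10} interpret $\pa/\pa t_n$ as complexified vector fields and treat more general string equations, still for $C^1$ maps. The proofs differentiate $f$ and $g$ on the circle, so they do not apply even to general quasisymmetric homeomorphisms. The coordinate property of the $t_n$ is obtained there only infinitesimally.

In this paper we prove \eqref{teo} without regularity assumptions. We measure the times in the Hilbert space $\mH$ which is natural for the Grunsky inequality. Its norm and the norm of its dual $\mH^*$ are
\[
\|s\|^2=|s_0|^2+\sum_{n\neq0}|n||s_n|^2,\qquad
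\|c\|_*^2=|c_0|^2+\sum_{n\neq0}\frac{|c_n|^2}{|n|}.
\]
We first show that $t=(t_n)$ embeds all of $\Homeo(S^1)$ in $\mH$, and that the increments between any two nearby homeomorphisms satisfy
\[
\|\Delta v\|_*\le C\|\Delta t\|,\qquad
\Bigl|\Delta\F-\sum_n v_n\Delta t_n\Bigr|\le C\|\Delta t\|^2
\]
(Proposition \ref{global} and Theorem \ref{thmtau}). The second equation in \eqref{teo} now takes the form
\begin{equation}\label{expansion}
\Delta v_m=\sum_{n\in\Z}H_{m,n}\Delta t_n+o(\|\Delta t\|)\qquad\text{for each }m\in\Z.
\end{equation}
The image of $\Homeo(S^1)$ is not open in $\mH$, so one must also ask whether such an expansion determines its coefficients. Our main result, Theorem \ref{main}, says the following about an \emph{arbitrary} $\gamma$.

\smallskip
I. The expansion \eqref{expansion} holds under one-sided variations of $\gamma$, that is, variations which move all values in the same direction, if and only if $(f,g)$ is a generalized welding of $\gamma$.

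II. It determines its coefficients if and only if the generalized welding is unique. In that case it holds under all variations.

III. Unless $\gamma$ is log-singular, that is, unless the whole circle is an exceptional set, some generalized welding satisfies $\dot v=H\dot t$ along every differentiable curve starting at $\gamma$.
\smallskip

Uniqueness holds whenever $\gamma$ has a welding by H\"older continuous maps (Proposition \ref{holder}). Thus II contains Teo's identities and extends them, with Fr\'echet derivatives, to all quasisymmetric homeomorphisms and beyond. For log-singular $\gamma$, every pair is a generalized welding, so I selects nothing. For these maps, and for all classical weldings, we prove \eqref{expansion} under all variations with the error measured in $L^1$. We do not know whether III holds for log-singular maps.

Two further strengthenings are false. There is a $\gamma$ at which no pair $(f,g)$ satisfies \eqref{expansion} under all variations. Also, the second derivatives of $\F$ are nowhere continuous (Remark \ref{nowhere}). The Lax equations involve third derivatives, and this is why we use the Hirota form. We do not consider the second system of times in \cite{Teo08}, which belongs to the pair $(g,f)$.

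As in \cite{WZ}, we work with area integrals, but here they are taken over the region between the graphs of two homeomorphisms. The main estimate, Lemma \ref{key}, controls the pairs of points in this region whose two coordinates are oppositely ordered. It uses monotonicity in place of smoothness. The symplectic use of $H^{1/2}$ for circle maps goes back to Nag and Sullivan \cite{NS}. Other borrowed arguments are credited where they occur.

Sections 2 and 3 contain the background on weldings and on the hierarchy. Section 4 treats the times and the tau function, and Section 5 the second derivatives. The counterexample is in the Appendix.

\section{Generalized weldings and univalent functions}

Capacity means logarithmic capacity, and q.e.\ means outside a Borel set of capacity zero. We identify a function in $H^{1/2}=H^{1/2}(S^1)$ with the radial limit of its Poisson integral, which exists q.e. We use the following standard facts \cite{EKMR,FOT}. A convergent sequence in $H^{1/2}$ has a subsequence converging q.e. Composition with a Lipschitz function takes bounded subsets of $H^{1/2}$ to bounded subsets, and commutes q.e.\ with the above identification. A positive measure $\nu$ lies in $H^{-1/2}$ exactly when it has finite logarithmic energy. It then charges no set of capacity zero, and $H^{1/2}$ maps boundedly into $L^1(\nu)$. We also use Beurling's theorem that a univalent function cannot have the same radial limit on a set of positive capacity \cite[Chapter 9]{Pom}.

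A \emph{normalized pair} consists of univalent functions $f(w)=a_1w+\cdots$ on $\Del$ and $g(u)=bu+b_0+\cdots$ on $\Del^*\ni\infty$, with disjoint images and $a_1b=1$. We do not distinguish $(f,g)$ from $(-f,-g)$. The Grunsky coefficients $b_{m,n}=b_{n,m}$ are given by
\begin{align*}
\log\frac{g(z)-g(\zeta)}{z-\zeta}&=\log b-\sum_{m,n\ge1}b_{m,n}z^{-m}\zeta^{-n},\\
\log\frac{g(z)-f(\zeta)}{z}&=\log b-\sum_{m\ge1,\,n\ge0}b_{m,-n}z^{-m}\zeta^{n},\\
\log\frac{f(z)-f(\zeta)}{z-\zeta}&=-\sum_{m,n\ge0}b_{-m,-n}z^{m}\zeta^{n}.
\end{align*}
The Faber polynomials $P_m(z)$ and $Q_m(z)$, $m\ge1$, are polynomials in $z$ and $1/z$ respectively. With sums over $n\ge1$, one has \cite{Teo03,Teo08}
\begin{equation}\label{faber}
\begin{aligned}
\log\frac{g(u)}u&=\log b-\sum b_{n,0}u^{-n},&
\log\frac{f(w)}w&=\log a_1-\sum b_{-n,0}w^n,\\
P_m(g(u))&=u^m+m\sum b_{m,n}u^{-n},&
P_m(f(w))&=mb_{m,0}+m\sum b_{m,-n}w^n,\\
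Q_m(g(u))&=-mb_{-m,0}+m\sum b_{-m,n}u^{-n},&
Q_m(f(w))&=w^{-m}+m\sum b_{-m,-n}w^n.
\end{aligned}
\end{equation}
These functions have finite Dirichlet integral near $S^1$, so their boundary values lie in $H^{1/2}$. For $m,n\ne0$ put
\begin{equation}\label{H}
H_{m,n}=-|mn|b_{m,n},\qquad H_{m,0}=H_{0,m}=|m|b_{m,0},\qquad H_{0,0}=\log a_1-\log b.
\end{equation}
The generalized Grunsky inequality \cite{TaT} states that $(\sqrt{|mn|}\,b_{m,n})_{m,n\ne0}$ is a contraction on $\ell^2$. Since the row $H_{0,n}$ lies in $\mH^*$, the matrix $H$ is a bounded symmetric map $\mH\to\mH^*$.

Given $\gamma$, call a set \emph{exceptional} if it is contained in $E_1\cup\gamma^{-1}(E_2)$ with $E_1,E_2$ Borel sets of capacity zero. A \emph{generalized welding} of $\gamma$ is a normalized pair whose radial limits satisfy $f=g\circ\gamma$ off an exceptional set. It is \emph{classical} if the images are the two sides of a Jordan curve and equality holds everywhere. We call $\gamma$ \emph{rigid} if it has exactly one generalized welding, and \emph{log-singular} if $S^1$ is exceptional. Every log-singular $\gamma$ has a classical welding \cite[Theorem 3]{Bis}.

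Let $\mG$ be the space of increasing homeomorphisms $\phi$ of $\R$ with $\phi(x+2\pi)=\phi(x)+2\pi$, with the uniform metric. Its elements are the lifts of circle homeomorphisms, $\gamma(e^{ix})=e^{i\phi(x)}$. For a generalized welding we always define $H_{0,0}$ using the branches in the next lemma.

\begin{lemma}\label{branch}
If $(f,g)$ is a generalized welding of $\gamma$, the branches in \eqref{faber} can be chosen so that, for $w=e^{ix}$ off an exceptional set and $u=\gamma(w)$,
\[
\log\frac{f(w)}w-\log\frac{g(u)}u=i(\phi(x)-x).
\]
For a classical welding they can be chosen so that this holds everywhere.
\end{lemma}

\begin{proof}
Let $S$ be the set of $w$ for which $f(w)$ and $g(u)$ exist and agree. On $S$ the left side exceeds the right side by $2\pi i\,n(w)$ with $n(w)\in\Z$. For $w\in S$, the images of the two radii form a simple arc from $0$ to $\infty$. The continuous argument on this arc which tends to $x+\im\log a_1$ at $0$ tends to $\phi(x)+2\pi n(w)+\im\log b$ at $\infty$.

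Suppose $w,w'\in S$, $x<x'<x+2\pi$ and $f(w)\ne f(w')$. The logarithmic lifts of the arcs for $x$, $x'$ and $x+2\pi$ are disjoint, so they keep their order:
\[
\phi(x)+2\pi n(w)\le\phi(x')+2\pi n(w')\le\phi(x)+2\pi+2\pi n(w).
\]
Hence $n(w)=n(w')$. It follows that $n$ is constant on $S$ unless $f$ is. In the latter case $S$ has capacity zero and there is nothing to prove.
\end{proof}

The next proposition supplies rigid homeomorphisms. Its proof is the argument of Jones and Smirnov \cite{JS}, applied to a function which is not known to be continuous.

\begin{proposition}\label{holder}
If $\gamma$ has a classical welding $(f,g)$ with $f$ and $g$ H\"older continuous on $S^1$, then $\gamma$ is rigid. In particular, quasisymmetric homeomorphisms are rigid.
\end{proposition}

\begin{proof}
Let $(f_1,g_1)$ be a generalized welding and $\mC=f(S^1)$. Define $\Phi$ to be $f_1\circ f^{-1}$ inside $\mC$ and $g_1\circ g^{-1}$ outside. On $\mC$ define it by the common radial limit. This is possible off a set $E=f(E_1)\cup g(E_2)$, which has Hausdorff dimension zero.

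For a closed dyadic arc $I$ of generation $n(I)\ge3$, let $w_I$ be $1-|I|$ times its midpoint, and put $d_I(h)=|I||h'(w_I)|$. For $h=f$ or $f_1$, Koebe's distortion theorem gives
\begin{equation}\label{koebe}
|h(w)-h(w_I)|\le C\sum_{w\in J\subset I}d_J(h)
\end{equation}
whenever the radial limit exists at $w\in I$. We have $\sum d_I(f_1)^2<\infty$, because $f_1(\Del)$ has finite area. By Smith and Stegenga \cite{SS}, the exponential of a small multiple of the quasihyperbolic distance from $0$ is integrable over the H\"older domain $f(\Del)$. Thus $\sum|I|^{-\delta}d_I(f)^2<\infty$ for some $\delta>0$. By \eqref{koebe} and the Cauchy--Schwarz inequality,
\[
\sum_I(\diam f(I))^2\le C\sum_Jn(J)^3d_J(f)^2<\infty .
\]
So $\mC$ has zero area and $\sum d_I(f_1)\diam f(I)<\infty$. Therefore almost every horizontal or vertical line $l$ misses $E$, has $\Phi'$ locally integrable on it, and satisfies $\sum_{f(I)\cap l\ne\emptyset}d_I(f_1)<\infty$. At a finite endpoint of a component of $l\setminus\mC$, the function $\Phi$ has a limit along that component. By Lindel\"of's theorem this limit is the value assigned to $\Phi$.

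Traverse a segment $[z,z']\subset l$. Whenever a set $f(I)$ with $n(I)=n$ is met, jump to its last point in the segment. Estimating the jumps by \eqref{koebe},
\[
|\Phi(z')-\Phi(z)|\le\int_{[z,z']\setminus\mC}|\Phi'|+C\sum_{n(J)\ge n,\ f(J)\cap l\ne\emptyset}d_J(f_1).
\]
The sum tends to zero as $n\to\infty$, so $\Phi$ is absolutely continuous on $l$. By Weyl's lemma $\Phi$ extends to an entire function. The normalizations give $\Phi(z)=\pm z$.
\end{proof}

\section{Hirota form of the dispersionless Toda hierarchy}

Write $\pa_n=\pa/\pa t_n$, $\nabla(z)=\sum_{n\ge1}z^{-n}\pa_n/n$ and $\tilde\nabla(z)=\sum_{n\ge1}z^{n}\pa_{-n}/n$. If $\pa_m\pa_n\F=H_{m,n}$ at some point, then \eqref{faber} gives
\[
g(z)=bz\,e^{-\pa_0\nabla(z)\F},\qquad f(z)=a_1z\,e^{-\pa_0\tilde\nabla(z)\F},\qquad a_1/b=e^{\pa_0^2\F}.
\]
The three series defining the Grunsky coefficients become
\begin{equation}\label{hirota}
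\begin{aligned}
(z-\zeta)e^{\nabla(z)\nabla(\zeta)\F}&=ze^{-\pa_0\nabla(z)\F}-\zeta e^{-\pa_0\nabla(\zeta)\F},\\
e^{\nabla(z)\tilde\nabla(\zeta)\F}&=1-\frac\zeta z\,e^{\pa_0(\pa_0+\nabla(z)-\tilde\nabla(\zeta))\F},\\
(z-\zeta)e^{\tilde\nabla(z)\tilde\nabla(\zeta)\F}&=ze^{\pa_0\tilde\nabla(\zeta)\F}-\zeta e^{\pa_0\tilde\nabla(z)\F}.
\end{aligned}
\end{equation}
These are the dispersionless Hirota equations. They involve only second derivatives at a single point. When $\F$ is a smooth function of independent times, they imply the Lax equations for $(\mathcal L,\tilde{\mathcal L})=(g^{-1},f^{-1})$ \cite[Proposition 3.1]{Teo03}.

\section{Time variables and tau function for arbitrary homeomorphisms}

Let $X$ be the cylinder obtained from $\R^2$ by identifying $(x,y)$ with $(x+2\pi,y+2\pi)$. On $X$ we have the functions
\[
w=e^{ix},\qquad u=e^{iy},\qquad\theta=y-x.
\]
Primes denote their values at a second point $p'=(x',y')$. The graph $\Gamma$ of $\phi\in\mG$ is a rectifiable closed curve in $X$, on which $u=\gamma(w)$.

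\subsection{The variables $t_n$ and $v_n$}
As in \cite{Teo08}, expand the restriction of $e^{i\theta}=u/w$ to $\Gamma$ in two Fourier series:
\begin{equation}\label{times}
\frac{\gamma(w)}w=t_0-\sum_{n\ge1}(nt_{-n}w^{-n}+v_{-n}w^n),\qquad
\frac u{\gamma^{-1}(u)}=t_0+\sum_{n\ge1}(nt_nu^n+v_nu^{-n}).
\end{equation}
The constant terms agree because $\int_\Gamma h(\theta)\,dx=\int_\Gamma h(\theta)\,dy$ for every continuous $h$. Define
\begin{equation}\label{F}
v_0=\frac1{2\pi}\int_\Gamma(i\theta-1)e^{i\theta}dx,\qquad
\F=\frac12\sum_{n\in\Z}t_nv_n-\frac1{8\pi}\int_\Gamma e^{2i\theta}dx.
\end{equation}
By Parseval's identity, $t:\mG\to\mH$, $v:\mG\to\mH^*$ and $\F$ are continuous. Only $v_0$ and $\F$ depend on the choice of the lift.

These are Teo's functions when the welding is $C^1$. Indeed, with $l_1=\log(f/w)$ and $l_2=\log(g/u)$, the definition in \cite{Teo08} reads
\[
2\pi v_0=\int_\Gamma e^{i\theta}(l_1\,dx-l_2\,dy-dx+i\,dl_1).
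\]
Integrating the last term by parts and using $l_1-l_2=i\theta$ gives our $v_0$. Parseval's identity turns our $\F$ into the formula of \cite{Teo08},
\[
4\F=2t_0v_0-t_0^2-\sum_{n\ge1}(n-2)(t_nv_n+t_{-n}v_{-n}).
\]

Half of the times already determine $\gamma$. The proof is the classical duality argument for badly approximable functions; compare Poreda \cite{Por}.

\begin{proposition}\label{global}
If $t_n(\gamma_j)\to t_n(\gamma)$ for every $n\le0$, then $\gamma_j\to\gamma$ uniformly. In particular, $t$ is a homeomorphism of $\Homeo(S^1)$ onto a subset of $\mH$.
\end{proposition}

\begin{proof}
Let $\tilde\Theta$ be the conjugate function of $\Theta(e^{ix})=\phi(x)-x$. Since $\Theta$ is continuous, Zygmund's theorem shows that $h=\exp(\tilde\Theta-i\Theta)$ lies in the Hardy space $H^2$. As $h\gamma/w=|h|>0$ a.e.,
\[
\int_0^{2\pi}|\gamma_j-\gamma|^2|h|\,dx=2\re\int_0^{2\pi}\frac{\gamma-\gamma_j}{w}\,h\,dx .
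\]
The functions $(\gamma-\gamma_j)/w$ are uniformly bounded, and their Fourier coefficients of index $\le0$ tend to zero. So the right side tends to zero, and $\gamma_j\to\gamma$ in measure. Since these maps preserve the cyclic order, the convergence is uniform.
\end{proof}

\subsection{Increments as area integrals}
Let $\mK$ be the space of functions $K=\lambda\theta+A(u)-B(w)$ on $X$, with $\lambda\in\C$ and $A,B\in H^{1/2}$. Each of them is uniquely of the form
\[
K_{s,c}=is_0\theta-c_0+\sum_{n\ge1}\Bigl(s_nu^n-\frac{c_n}nu^{-n}-s_{-n}w^{-n}+\frac{c_{-n}}nw^n\Bigr)
\]
with $(s,c)\in\mH\oplus\mH^*$. This makes $\mK$ a Hilbert space. The skew form
\[
\omega(K_{s,c},K_{s',c'})=\sum_{n\in\Z}(s_nc_n'-c_ns_n')
\]
identifies $\mK$ isometrically with its dual. We write $\mN^\omega$ for the annihilator of a subset $\mN$. Note that $\omega(\bar K,\bar K')=-\overline{\omega(K,K')}$. The subspace $\mK_0$ on which $\lambda=0$ is the annihilator of the constants. On $\mK_0$, Stokes' theorem gives
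\begin{equation}\label{stokes}
-2\pi i\,\omega(A_1-B_1,A_2-B_2)=\iint_{\Del^*}dA_1\wedge dA_2+\iint_{\Del}dB_1\wedge dB_2
\end{equation}
for any extensions with finite Dirichlet integral.

We say that a compactly supported complex measure $\mu$ on $X$ has \emph{finite energy} if the projections of $|\mu|$ by $u$ and by $w$ do. Write $\mu(K)=\int K\,d\mu$ and define $K_\mu\in\mK$ by $\mu(K)=\omega(K,K_\mu)$. Explicitly, $K_\mu=K_{s,c}$, where for $n\ge1$
\begin{equation}\label{moments}
\begin{aligned}
s_0&=\mu(1),& ns_n&=\mu(u^{-n}),& ns_{-n}&=-\mu(w^n),\\
c_0&=\mu(i\theta),& c_n&=\mu(u^n),& c_{-n}&=-\mu(w^{-n}).
\end{aligned}
\end{equation}
Hence, with absolute constants,
\begin{equation}\label{energy}
\|K_\mu\|^2\asymp|\mu(\theta)|^2+\iint\Bigl(\log\frac3{|u-u'|}+\log\frac3{|w-w'|}\Bigr)d\mu(p)\,d\bar\mu(p').
\end{equation}
For measures supported in a fixed compact set we shall use two consequences. If $|\mu|\le\nu$, then $\|K_\mu\|\le C\|K_\nu\|$. If $\mu_j\to\mu$ weak-$*$ and $\|K_{\mu_j}\|$ is bounded, then $K_{\mu_j}\to K_\mu$ weakly.

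Substitute \eqref{moments} in $K_{s,c}$. The series $r+2\sum_{n\ge1}n^{-1}\sin nr$ converges boundedly on compact sets, and equals $\pi+2\pi\lfloor r/2\pi\rfloor$ for $r\notin2\pi\Z$. Since the projections of $|\mu|$ have no atoms, we obtain at every point
\begin{equation}\label{kernel}
K_\mu(p')=2\pi i\int k(p,p')\,d\mu(p),\qquad
k(p,p')=\Bigl\lfloor\frac{y'-y}{2\pi}\Bigr\rfloor-\Bigl\lfloor\frac{x'-x}{2\pi}\Bigr\rfloor .
\end{equation}
Call two points of $\R^2$ \emph{discordant} if $(x'-x)(y'-y)<0$. If $u\ne u'$ and $w\ne w'$, then $k(p,p')=-k(p',p)$, and $|k(p,p')|$ is the number of lifts of $p'$ that are discordant with a given lift of $p$.

Now let $\phi,\psi\in\mG$. We write $\Delta$ for the value at $\psi$ minus the value at $\phi$, and $R_\psi$ for the region between the two graphs. Put
\[
\chi_\psi=1_{\{y<\psi(x)\}}-1_{\{y<\phi(x)\}},\qquad
d\mu_\psi=\frac i{2\pi}e^{i\theta}\chi_\psi\,dx\,dy .
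\]
Integrating in $y$ or in $x$ shows that the two projections of $2\pi\mu_\psi$ have as densities the increments of the two functions in \eqref{times}. Also $\mu_\psi(i\theta)=\Delta v_0$. Therefore
\begin{equation}\label{increment}
K_{\mu_\psi}=K_{\Delta t,\Delta v}.
\end{equation}

\subsection{Discordant pairs}
A \emph{band} around $\Gamma$ is a set $R=\{\phi_-(x)<y<\phi_+(x)\}\subset X$, where $\phi_-\le\phi\le\phi_+$ are nondecreasing and commute with translation by $2\pi$. For example, $R_\psi$ is a band. Using area measure in both factors, define
\[
D(R)=\iint_{R\times R}|k| .
\]

\begin{lemma}\label{key}
\textup{I.} Any two bands around $\Gamma$ satisfy $\iint_{R\times\tilde R}|k|\le4D(R)+4D(\tilde R)$.

\textup{II.} Let $0<\delta<1/10$. Every point of $\mG$ has a neighborhood such that, for all $\phi,\psi$ in it, discordant points of $R_\psi$ satisfy $|\theta-\theta'|\le5\delta$, and
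\[
D(R_\psi)\le C_0\sum_{n\in\Z}\min(\delta,|n|^{-1})\,|\mu_\psi(w^n)|^2 .
\]
Here $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $d(\phi_1,\phi_2)=\int_0^{2\pi}\int_x^\infty(\phi_1(x)-\phi_2(x'))_+^2\,dx'dx$. Integration in $y$ and $y'$ gives
\[
D(R)=d(\phi_+,\phi_-),\qquad
\iint_{R\times\tilde R}|k|\le\tfrac12d(\phi_+,\tilde\phi_-)+\tfrac12d(\tilde\phi_+,\phi_-).
\]
Adding and subtracting $\phi(\frac{x+x'}2)$ shows that $d(\phi_1,\phi_2)\le4d(\phi_1,\phi)+4d(\phi,\phi_2)$. This proves I.

For II, let $\phi_*$ be the given point. Choose $\eta<\delta$ so that $\phi_*(x')-\phi_*(x)\le2\eta$ implies $x'-x\le\delta$, and let $\phi,\psi$ be within $\eta$ of $\phi_*$. Put $\phi_+=\max(\phi,\psi)$ and $\phi_-=\min(\phi,\psi)$. Suppose $x<x'$ and $h=\phi_+(x)-\phi_-(x')>0$. Then $x'-x\le\delta$, and $\theta$ oscillates by at most $5\delta$ on the part of $R_\psi$ above $[x,x']$. By monotonicity, $|\psi-\phi|\ge h$ on all of $[x,x']$. In particular $\psi-\phi$ has constant sign there. So the $x$-projection $\beta$ of $\mu_\psi$ satisfies $|\beta([x,x'])|\ge h(x'-x)/4\pi$. By Parseval's identity,
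\begin{align*}
D(R_\psi)&\le16\pi^2\int_0^\delta\int_0^{2\pi}\frac{|\beta([x,x+r])|^2}{r^2}\,dx\,dr\\
&\le C\sum_n|\mu_\psi(w^n)|^2\int_0^\delta\min\bigl(1,(nr)^{-2}\bigr)\,dr .
\end{align*}
The last integral is at most $2\min(\delta,|n|^{-1})$.
\end{proof}

\subsection{Tau function}
Let $W$ be a smooth function on $X$. Choose primitives $W_1(y)$ of $W_y(\phi^{-1}(y),y)$ and $W_2(x)$ of $W_x(x,\phi(x))$ so that $W^\Gamma=W_1(y)+W_2(x)$ agrees with $W$ on $\Gamma$. Then
\[
W^\Gamma=\lambda\theta+A(u)-B(w),\qquad \lambda=-\frac1{2\pi}\int_\Gamma W_x\,dx,
\]
with $A$ and $B$ Lipschitz. So $W^\Gamma\in\mK$, and its norm is locally bounded in $\phi$. We have
\[
(W-W^\Gamma)(x,y)=\int_{\phi(x)}^y\bigl(W_y(x,\eta)-W_y(\phi^{-1}(\eta),\eta)\bigr)d\eta .
\]
This is bounded by a constant times the area of the curvilinear triangle formed by $\Gamma$ and the horizontal and vertical segments from $p=(x,y)$ to $\Gamma$. If $p\in R_\psi$, the triangle lies in $R_\psi$ and its interior points are discordant with $p$. Hence, locally uniformly in $\phi$ and $\psi$,
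\begin{equation}\label{separate}
|\mu_\psi(W-W^\Gamma)|\le C_W\,D(R_\psi).
\end{equation}

\begin{theorem}\label{thmtau}
Every point of $\mG$ has a neighborhood and a constant $C$ such that, for all $\phi,\psi$ in this neighborhood,
\[
\|\Delta v\|_*\le C\|\Delta t\|,\qquad D(R_\psi)\le C\|\Delta t\|^2,\qquad
\Bigl|\Delta\F-\sum_nv_n(\phi)\Delta t_n\Bigr|\le C\|\Delta t\|^2 .
\]
\end{theorem}

\begin{proof}
Write $\mu=\mu_\psi$ and $q^2=\|\Delta t\|^2+\sum_{n\ne0}|\Delta v_n|^2/|n|$. This quantity is bounded. Apply Lemma \ref{key} with $C_0\delta\le1/2$. It gives $D(R_\psi)\le C_0q^2$.

We first estimate $\Delta v_0$. Since $\gamma^{-2}$ is not constant, there is an $m\neq0$ for which $W=u^{-2}w^m$ has $\lambda\ne0$ at the given point. (Here $\gamma^{-2}$ is the reciprocal of the square.) In a smaller neighborhood $|\lambda|$ is bounded below. As $\chi_\psi$ is real, $\mu(W)=-\overline{\mu(w^{2-m})}$. So \eqref{separate} gives
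\begin{equation}\label{v0}
i\lambda\Delta v_0=\overline{\mu(w^{2-m})}+\mu(A-B)+O(D(R_\psi)),
\end{equation}
and thus $|\Delta v_0|\le Cq$.

Next compute $\omega(K_\mu,K_{\bar\mu})$ from \eqref{moments}, and again from \eqref{kernel}. By the antisymmetry of $k$,
\begin{multline*}
\sum_{n\ne0}\Bigl(|n||\Delta t_n|^2-\frac{|\Delta v_n|^2}{|n|}\Bigr)-2\re(\Delta t_0\overline{\Delta v_0})\\
=-\frac1{2\pi}\iint k(p,p')\sin(\theta-\theta')\chi_\psi(p)\chi_\psi(p').
\end{multline*}
The right side has modulus at most $\delta D(R_\psi)\le q^2/2$. Hence $q^2\le2\|\Delta t\|^2+Cq\|\Delta t\|+q^2/2$, so $q\le C\|\Delta t\|$. This proves the first two estimates.

For the third, we claim that $(e^{i\theta})^\Gamma=K_{t,v}$, where $t,v$ are taken at $\phi$. By \eqref{times} the two functions have the same partial derivatives, so they differ by a constant. For $A=\sum_{n\ge1}(t_nu^n-v_nu^{-n}/n)$ we have $\int_\Gamma A\,dy=0$, and therefore
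\[
\int_\Gamma A\,dx=-\int_\Gamma A\,d\theta=\int_\Gamma\theta\,dA=\int_\Gamma i\theta(e^{i\theta}-t_0)\,dx .
\]
Thus $\int_\Gamma(K_{t,v}-e^{i\theta})dx=\int_\Gamma(i\theta-1)e^{i\theta}dx-2\pi v_0=0$, which proves the claim. Finally, \eqref{F} and \eqref{increment} give the identity
\[
\Delta\F-\sum_nv_n\Delta t_n=\frac12\mu(K_{t,v}-e^{i\theta})+\frac12\sum_n\Delta t_n\Delta v_n .
\]
Both terms are $O(\|\Delta t\|^2)$ by \eqref{separate} and the first two estimates.
\end{proof}

\section{Generalized weldings and the second derivatives of the free energy}

In this section $\phi\in\mG$ is fixed, with circle map $\gamma$ and graph $\Gamma$.

\subsection{Admissible measures}
Call a positive measure on $\Gamma$ \emph{admissible} if it has finite energy. Let $\mE$ be the annihilator of all $K_\nu$ with $\nu$ admissible. Restrictions of admissible measures are admissible, so $K\in\mE$ means that $K=0$ $\nu$-a.e.\ for every admissible $\nu$. We identify $\Gamma$ with $S^1$ by $w$.

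\begin{lemma}\label{E}
A function $K\in\mK$ lies in $\mE$ if and only if it vanishes on $\Gamma$ off an exceptional set. Nonzero admissible measures exist if and only if $\gamma$ is not log-singular. Moreover, $\mE^\omega\subset\mE$.
\end{lemma}

\begin{proof}
Admissible measures do not charge exceptional sets, which gives one implication. For the other, let $K\in\mE$; we may assume that $K$ is real. Consider the cone of continuous real elements of $\mK$ that are nonnegative on $\Gamma$. A bounded real functional which is nonnegative on this cone induces a positive functional on a subspace of $C(\Gamma)$ containing $1$. It is therefore given by a positive measure on $\Gamma$. This measure is admissible by boundedness, and it represents the functional on all real elements by density. So the functional vanishes at $K$. By the Hahn--Banach theorem, $K$ and $-K$ lie in the closure of the cone. Passing to subsequences whose $u$-parts and $w$-parts converge q.e., we get $\pm K\ge0$ on $\Gamma$ off an exceptional set.

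The second assertion is the case $K=1$. For the third, note that $k(p,p')=0$ for distinct points of $\Gamma$. By \eqref{kernel}, $K_\nu$ vanishes on $\Gamma$ for admissible $\nu$, and these functions span a dense subspace of $\mE^\omega$.
\end{proof}

An admissible measure can be spread over a thin band with few discordant pairs.

\begin{lemma}\label{boxes}
Let $\nu$ be admissible. For small $\sigma>0$ there are bands $R_\sigma$ with $D(R_\sigma)=o(\sigma^2)$, each a finite union of rectangles $I\times\phi(I)$ with diameters tending uniformly to zero, such that $\nu_\sigma=\sigma^{-1}1_{R_\sigma}dx\,dy$ satisfies $\nu_\sigma\to\nu$ weak-$*$ and $K_{\nu_\sigma}\to K_\nu$ in norm as $\sigma\to0$.
\end{lemma}

\begin{proof}
Regard $\nu$ as a periodic measure in $x$. It has no atoms, so $q(I)=|I||\phi(I)|-\sigma\nu(I)$ depends continuously on the interval $I$. Intervals of length at most $2\pi$ with $q(I)\le0$ have length at most some $\delta(\sigma)\to0$.

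Take a small $r=2\pi/N$ such that $h=\max_x(\phi(x+r)-\phi(x))\le\sigma^2$. The set $E=\{x:q([x,x+r])\le0\}$ is closed, and $\nu([x,x+r])<rh/\sigma$ for $x\notin E$. Thus the complement of $E$ has measure at most $rh/\sigma$ in each interval of length $r$, and at most $2\pi\sigma$ in a period.

Starting from $0$, move to the first point $x$ of $E$. By continuity there is an interval $I_1=[x,x']$ with $x'\ge x+r$ and $q(I_1)=0$. Repeat from $x'$, and stop before passing $2\pi$. We get finitely many intervals $I_j$ with disjoint interiors, which cover $E\cap[0,2\pi-\delta(\sigma)]$. Let $R_\sigma=\bigcup I_j\times\phi(I_j)$. The $j$th rectangle has $\nu_\sigma$-mass $\nu(I_j)$. Hence $\nu_\sigma\to\nu$ weak-$*$, and
\[
D(R_\sigma)=\tfrac12\sigma^2\sum_j\nu(I_j)^2=o(\sigma^2).
\]

It remains to show that the energies converge. Let $h_\delta(x,x')=\log^+(\delta/|x-x'|)$, where the distance is taken on the circle and $\delta$ is small. Let $I,J$ be arcs of length at most $\delta$, and $d=\diam(I\cup J)$. The mean of $h_\delta$ over $I\times J$ is zero if $d>3\delta$. Otherwise it is at most $C+\log^+(\delta/d)$, since $I$, $J$ or the gap between them has length at least $d/3$. In both cases it is at most $C\inf_{I\times J}h_{9\delta}$. So, for either projection and small $\sigma$,
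\[
\iint h_\delta\,d\nu_\sigma\,d\nu_\sigma\le C\iint h_{9\delta}\,d\nu\,d\nu .
\]
The right side tends to zero with $\delta$, and the logarithmic kernel differs from $h_\delta$ by a continuous function. Thus the right side of \eqref{energy} for $\nu_\sigma$ tends to that for $\nu$. Together with weak convergence, this gives convergence in norm.
\end{proof}

\subsection{Construction and uniqueness of weldings}
Let $e_m$ be the standard basis of $\mH$. For a normalized pair put $K_m=K_{e_m,He_m}$. By \eqref{faber}, for $m\ge1$,
\begin{equation}\label{rows}
\begin{gathered}
K_m=P_m(g(u))-P_m(f(w)),\qquad K_{-m}=Q_m(g(u))-Q_m(f(w)),\\
K_0=i\theta+\log\frac{g(u)}u-\log\frac{f(w)}w .
\end{gathered}
\end{equation}
In particular $K_1=(g(u)-f(w))/b$. By Lemma \ref{E}, the pair is a generalized welding if and only if $K_1\in\mE$. In that case all $K_m$ lie in $\mE$, by \eqref{rows} and Lemma \ref{branch}. Since $H$ is bounded,
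\begin{equation}\label{graph}
K_{s,Hs}\in\mE\qquad\text{for all }s\in\mH .
\end{equation}

Call a closed subspace $\mN\subset\mE$ \emph{stable} if it is invariant under complex conjugation, contains $\mN^\omega$, and contains $\Psi(A)-\Psi(B)$ whenever it contains $A(u)-B(w)$ and $\Psi:\C\to\C$ is Lipschitz. By Lemma \ref{E}, $\mE$ is stable.

The next lemma refines Bishop's existence theorem by locating the welding in a given stable subspace. Its proof is modelled on the construction of parallel slit maps by the Dirichlet principle \cite{Cou}. Functions of the minimizer are also used as test functions by Hu and Liu \cite{HL}, in a different variational problem for weldings.

\begin{lemma}\label{slit}
Suppose that $\gamma$ is not log-singular, $\mN$ is stable and $|\zeta|=1$. There is a generalized welding of $\gamma$ with $\im(\zeta K_1)\in\mN^\omega$ and $K_m\in\mN$ for all $m\ne0$.
\end{lemma}

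\begin{proof}
For real $A-B\in\mK_0$, extend $A$ harmonically to $\Del^*$ and $B$ to $\Del$. Modulo constants these elements form a real Hilbert space under the sum of the two Dirichlet integrals. Let $J$ be harmonic conjugation in both discs. By \eqref{stokes}, $\omega(J\,\cdot,\cdot)$ is a constant multiple of the inner product.

Let $U_0=\re(\zeta u)|_{S^1}$, so that $JU_0=-\im(\zeta u)$ on $S^1$. Let $U$ be the orthogonal projection of $2U_0$ on the real elements of $\mN\cap\mK_0$, and let $V=J(U-2U_0)$. Then $V\in(\mN\cap\mK_0)^\omega=\mN^\omega+\C$. We can choose the real additive constants so that $U\in\mN$ and $V\in\mN^\omega\subset\mN$. Up to a constant, $U+iV=\zeta u+(1+iJ)(U-U_0)$. Hence
\[
U+iV=g_0(u)-f_0(w)\in\mN,
\]
where $g_0(u)-\zeta u$ is holomorphic on $\Del^*$, $f_0$ is holomorphic on $\Del$, both have finite Dirichlet integral, and $f_0(0)=0$.

Let $n(z)$ be the total number of preimages of $z=\xi+i\eta$ under $f_0$ and $g_0$. For $\Psi\in C_c^\infty(\C)$, stability gives $\omega(\Psi(g_0)-\Psi(f_0),V)=0$. By \eqref{stokes} and a change of variables, this says
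\[
\iint_\C n(z)\,\pa_\xi\Psi\,d\xi\,d\eta=0 .
\]
So $n$ does not depend on $\xi$. On the other hand, $n-1$ is integrable. Indeed, $g_0$ maps a neighborhood of $\infty$ univalently onto a neighborhood of $\infty$, and the rest of the two images has finite area counted with multiplicity. Therefore $n=1$ a.e.

By the open mapping theorem, $g_0$ is univalent, and $f_0$ is either zero or univalent with image disjoint from that of $g_0$. If $f_0=0$, then $g_0=0$ almost everywhere for a nonzero admissible measure, contrary to Beurling's theorem. So a constant multiple $(f,g)$ of $(f_0,g_0)$ is a generalized welding, and $\zeta K_1=U+iV$. The boundary values of $f$ and $g$ lie in a compact subset of $\C\setminus\{0\}$, on which $P_m$ and $Q_m$ agree with Lipschitz functions. Thus $K_m\in\mN$ for $m\ne0$.
\end{proof}

We now compare the two choices $\zeta=1$ and $\zeta=i$, as Ahlfors and Beurling \cite{AB} compare horizontal and vertical slit maps.

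\begin{proposition}\label{rigid}
The homeomorphism $\gamma$ is rigid if and only if $K_{0,c}\in\mE$ implies $c=0$. In that case $\mE=\{K_{s,Hs}:s\in\mH\}$.
\end{proposition}

\begin{proof}
For log-singular $\gamma$ both conditions fail. Otherwise a generalized welding exists, by Lemma \ref{slit} with $\mN=\mE$. The function $K_1$ determines the normalized pair, and the difference of the functions $K_1$ of two generalized weldings is an element $K_{0,c}$ of $\mE$. So the stated condition implies rigidity.

Conversely, let $\gamma$ be rigid. The choices $\zeta=1$ and $\zeta=i$ in Lemma \ref{slit} give the same pair, so $K_1\in\mE^\omega$. Let $K_{0,c}=A(u)-B(w)\in\mE$. Here $A$ is holomorphic on $\Del^*$ and $B$ on $\Del$. We get $c_1=\omega(K_1,K_{0,c})=0$, which means that $dA$ vanishes at $\infty$.

Let $M$ be a M\"obius automorphism of $\Del^*$. The generalized weldings of $M\circ\gamma$ are the pairs $(f,g\circ M^{-1})$, renormalized by a M\"obius map. So $M\circ\gamma$ is rigid. By Lemma \ref{E}, the preceding argument applies to $A\circ M^{-1}$ and $B$. Thus $dA$ vanishes everywhere. The same reasoning for $1/\gamma^{-1}(1/w)$, whose generalized weldings are $(1/g(1/w),1/f(1/u))$, shows that $B$ is constant. Since $1\notin\mE$, we conclude that $c=0$. The last assertion follows from \eqref{graph}.
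\end{proof}

\subsection{One-sided variations}
We say that $\psi\to\phi$ \emph{from one side} if $\psi\to\phi$ uniformly through elements of $\mG$ satisfying $\psi\ge\phi$ or $\psi\le\phi$.

\begin{proposition}\label{oneside}
Let $K\in\mK$. Then $\mu_\psi(K)=o(\|\Delta t\|)$ as $\psi\to\phi$ from one side if and only if $K\in\mE$.
\end{proposition}

\begin{proof}
For a one-sided variation, $\mu=\mu_\psi$ equals $\pm ie^{i\theta}|\mu|$. Choose a trigonometric polynomial $T(w)$ with $|Te^{i\theta}-1|<1/2$ near $\Gamma$. For $\psi$ near $\phi$ we then have $|\mu|(X)\le2|\mu(T)|\le C\|K_\mu\|$. For points near $\Gamma$, $\cos(\theta-\theta')\ge1/2$ whenever $|u-u'|$ or $|w-w'|$ is small. For the remaining pairs the kernel in \eqref{energy} is bounded. With Theorem \ref{thmtau}, this gives
\[
\|K_{|\mu|}\|\le C\|K_\mu\|+C|\mu|(X)\le C\|\Delta t\| .
\]
Hence any sequence of one-sided variations has a subsequence along which the sign is fixed and $|\mu|/\|\Delta t\|$ converges weak-$*$ to an admissible measure $\nu$. Along it, $\mu(K)/\|\Delta t\|\to\pm i\int Ke^{i\theta}d\nu$. This limit is zero if $K\in\mE$.

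Conversely, assume the estimate and let $\nu$ be admissible. Take $R_\sigma$ from Lemma \ref{boxes}. Choose $\psi_-\le\phi\le\psi_+$ in $\mG$ so that the region between their graphs lies in $R_\sigma$ and fills it up to area $\sigma^2$. Then $|\mu_{\psi_\pm}|\le\sigma\nu_\sigma$, so $\|K_{\mu_{\psi_\pm}}\|\le C\sigma$. The hypothesis gives $\mu_{\psi_\pm}(K)=o(\sigma)$. But $(\mu_{\psi_+}-\mu_{\psi_-})/\sigma$ converges weak-$*$ to $\frac i{2\pi}e^{i\theta}\nu$. Therefore $\int Ke^{i\theta}d\nu=0$. Applying this to all restrictions of $\nu$ gives $K=0$ $\nu$-a.e.
\end{proof}

\subsection{General variations}
For general $\psi$ the energy of $|\mu_\psi|$ is not controlled by the times, and we use $D(R_\psi)$ in its place. Let $\mB_\vep$ be the convex hull of all $K_\mu$ such that $|\mu|\le\vep^{-1}1_Rdx\,dy$ for some band $R$ with $D(R)\le\vep^2$. Put
\[
N_\vep(K)=\sup_{L\in\mB_\vep}|\omega(K,L)|=\sup_{D(R)\le\vep^2}\frac1\vep\iint_R|K|\,dx\,dy .
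\]
By \eqref{kernel} and part I of Lemma \ref{key},
\begin{equation}\label{selfdual}
N_\vep(L)\le16\pi\qquad\text{for all }L\in\mB_\vep .
\end{equation}
Fix an ultrafilter $\mU$ on $(0,1)$ converging to $0$. Let $\mN_0$ be the space of weak limits along $\mU$ of families $K^\vep$ for which $\|K^\vep\|+N_\vep(K^\vep)$ is bounded. Let $\mN$ be its closure.

Call $L\in\mK$ \emph{regular} if it is the norm limit, as $\sigma\to0^+$, of elements $K_{\nu_\sigma}$, where $|\nu_\sigma|\le\sigma^{-1}1_{R_\sigma}dx\,dy$ and the bands $R_\sigma$ satisfy $D(R_\sigma)=o(\sigma^2)$.

\begin{lemma}\label{N}
Every regular element lies in $\mN^\omega$, and $\mN^\omega\subset\mN\subset\mE$. If $\gamma$ is not log-singular, then $\mN$ is stable.
\end{lemma}

\begin{proof}
Let $L$ be regular and let $K=\lim_\mU K^\vep$ with $N_\vep(K^\vep)\le C$. Fix $M>0$ and put $\sigma=M\vep$. For small $\vep$ we have $D(R_\sigma)\le\vep^2$, so $|\omega(K^\vep,K_{\nu_\sigma})|\le C/M$. The first argument converges weakly and the second in norm. Thus $|\omega(K,L)|\le C/M$ for all $M$, and $L\in\mN^\omega$. By Lemma \ref{boxes}, $K_\nu$ is regular for admissible $\nu$. Hence $\mN\subset\mE$.

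Let $L\in\mN^\omega$, and suppose that $\lim_\mU\dist(L,\mB_\vep)>d>0$. The sets $\mB_\vep$ are convex and balanced. For $\vep$ in a set belonging to $\mU$, the Hahn--Banach theorem gives $K^\vep$ with
\[
\|K^\vep\|\le1,\qquad\re\omega(K^\vep,L)\ge d+N_\vep(K^\vep).
\]
Then $N_\vep(K^\vep)\le\|L\|$. So the weak limit $K$ lies in $\mN_0$ and has $\re\omega(K,L)\ge d$, a contradiction. Hence $L$ is a limit along $\mU$ of elements of $\mB_\vep$, and $L\in\mN_0$ by \eqref{selfdual}.

Invariance under conjugation is clear. Suppose there is an admissible probability measure $\nu$. The elements $K_{\nu_\vep}$ of Lemma \ref{boxes} lie in $\mB_\vep$ for small $\vep$, and tend to $K_\nu\notin\mK_0$. Let $A-B\in\mN_0\cap\mK_0$. Subtracting multiples of $K_{\nu_\vep}$, with coefficients tending to zero along $\mU$, we may take the approximating family in the form $A_\vep-B_\vep\in\mK_0$, with $A_\vep\to A$ and $B_\vep\to B$ weakly. For Lipschitz $\Psi$, the families $\Psi(A_\vep)$ and $\Psi(B_\vep)$ are bounded in $H^{1/2}$. They converge to $\Psi(A)$ and $\Psi(B)$ in $L^2$, hence weakly in $H^{1/2}$. Moreover,
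\[
N_\vep(\Psi(A_\vep)-\Psi(B_\vep))\le\operatorname{Lip}(\Psi)\,N_\vep(A_\vep-B_\vep).
\]
So $\Psi(A)-\Psi(B)\in\mN_0$. Finally, subtracting multiples of $K_\nu\in\mN_0$ shows that $\mN_0\cap\mK_0$ is dense in $\mN\cap\mK_0$. The same weak convergence extends the property to $\mN$.
\end{proof}

A \emph{differentiable curve} starting at $\phi$ is a family $\phi_\sigma\in\mG$, tending to $\phi$ as $\sigma\to0^+$, such that $(\gamma_\sigma-\gamma)/\sigma$ and $(\gamma_\sigma^{-1}-\gamma^{-1})/\sigma$ converge in $H^{-1/2}(S^1)$. Convergence in $L^2$ is of course sufficient. A dot denotes the derivative at $\sigma=0$. We can now prove the main result.

\begin{theorem}\label{main}
Let $\gamma$ be any orientation preserving homeomorphism of $S^1$, with lift $\phi$.

\textup{I.} The matrix $H$ of a normalized pair $(f,g)$, with a suitable branch of $H_{0,0}$, satisfies \eqref{expansion} as $\psi\to\phi$ from one side if and only if $(f,g)$ is a generalized welding of $\gamma$. Such a pair always exists. Thus $\F$ has one-sided second derivatives at $\phi$ which satisfy the dispersionless Hirota equations \eqref{hirota}.

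\textup{II.} The one-sided expansion of $v_m$ determines its sequence of coefficients in $\mH^*$ if and only if $\gamma$ is rigid. In that case \eqref{expansion} holds as $\psi\to\phi$ without restriction.

\textup{III.} If $\gamma$ is not log-singular, it has a generalized welding such that $\dot v=H\dot t$ for every differentiable curve starting at $\phi$.

\textup{IV.} For every classical welding of $\gamma$, \eqref{expansion} holds as $\psi\to\phi$ without restriction if the error is replaced by $o(\|\psi-\phi\|_{L^1(0,2\pi)})$. Such a welding exists when $\gamma$ is log-singular.
\end{theorem}

\begin{proof}
By \eqref{increment} and the symmetry of $H$,
\begin{equation}\label{error}
\Delta v_m-\sum_nH_{m,n}\Delta t_n=\omega(K_m,K_{\mu_\psi})=\mu_\psi(K_m).
\end{equation}

I. By Proposition \ref{oneside}, the one-sided expansions hold if and only if all $K_m$ lie in $\mE$. We have seen that this characterizes generalized weldings. One exists by Bishop's theorem, or by Lemma \ref{slit}, the log-singular case being trivial.

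II. We have $\mu_\psi(K_{0,c})=-\sum c_n\Delta t_n$. By Proposition \ref{oneside}, the coefficients can be changed by $c\in\mH^*$ exactly when $K_{0,c}\in\mE$. The equivalence now follows from Proposition \ref{rigid}.

Let $\gamma$ be rigid and let $\psi_j\to\phi$, $\psi_j\ne\phi$. Put $\vep_j=C\|t(\psi_j)-t(\phi)\|$ with $C$ large. For large $j$ this is positive by Proposition \ref{global}. By Theorem \ref{thmtau}, the elements $K_{\mu_{\psi_j}}/\vep_j$ are bounded and lie in $\mB_{\vep_j}$. Pass to a subsequence along which the $\vep_j$ are distinct and these elements converge weakly to some $L$. Choose $\mU$ to contain all tails of $\{\vep_j\}$. By \eqref{selfdual} and Lemma \ref{N}, $L\in\mN\subset\mE$. Proposition \ref{rigid} gives $L=K_{s,Hs}$, so $\omega(K_m,L)=0$. By \eqref{error}, the error in \eqref{expansion} is $o(\vep_j)$ along the subsequence. The original sequence was arbitrary, so \eqref{expansion} follows.

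III. Fix any $\mU$, and take the generalized welding given by Lemma \ref{slit} for the stable space $\mN$. Let $\phi_\sigma$ be a differentiable curve. By \eqref{times}, both projections of $\mu_{\phi_\sigma}/\sigma$ converge in $H^{-1/2}$. In part II of Lemma \ref{key} we may let $\delta\to0$ as $\sigma\to0$, and so $D(R_{\phi_\sigma})=o(\sigma^2)$. By \eqref{v0}, $\dot v_0$ exists as well. Hence $K_{\mu_{\phi_\sigma}}/\sigma$ converges in norm to $L=K_{\dot t,\dot v}$, and $L$ is regular. By Lemma \ref{N}, $L\in\mN^\omega\subset\mE$. Thus
\[
\dot v_m-(H\dot t)_m=\omega(K_m,L)=0\qquad\text{for }m\ne0 .
\]
It follows that $L-K_{\dot t,H\dot t}$ is a constant. It lies in $\mE$ by \eqref{graph}, and $1\notin\mE$. So it vanishes, which gives the case $m=0$.

IV. For a classical welding, $K_m$ is continuous and vanishes on $\Gamma$. The area of $R_\psi$ is $\|\psi-\phi\|_{L^1(0,2\pi)}$, so the estimate follows from \eqref{error}. The existence statement is \cite[Theorem 3]{Bis}.
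\end{proof}

\begin{remark}\label{nowhere}
The regularity $C^{1,1}$ in Theorem \ref{thmtau} cannot be raised to $C^2$ anywhere. Log-singular maps are dense, as one sees by pasting affine copies of one of them over a fine partition. They are weldings of flexible curves \cite[Theorems 3 and 25]{Bis}; see also \cite{Rod}. In particular each has classical weldings with $|a_1/b|$ arbitrarily close to any given number in $(0,1)$. Replace the curve by $f(rS^1)$ and let $r\to1$. By Rad\'o's theorem \cite[Chapter 2]{Pom}, we obtain analytic diffeomorphisms converging to the given map, and their ratios $|a_1/b|$ converge as well. Hence the values of $\re\pa_0^2\F=\log|a_1/b|$ at analytic diffeomorphisms in any nonempty open subset of $\mG$ are dense in $(-\infty,0)$.
\end{remark}

\appendix
\section{A homeomorphism with no two-sided expansion}

\begin{proposition}
There is a $\gamma\in\Homeo(S^1)$, piecewise analytic on every closed arc that omits $1$, at which no normalized pair satisfies \eqref{expansion} under all variations.
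\end{proposition}

\begin{proof}
We construct $\psi_n\to\phi$ and $\vep_n>0$ such that $L_n=K_{\mu_{\psi_n}}/\vep_n$ is bounded and has two weak limit points $L,L'$ with $\omega(L,L')\ne0$. This suffices. If \eqref{expansion} held, both limit points would have the form $K_{s,Hs}$, and $\omega$ vanishes on such elements because $H$ is bounded and symmetric.

\emph{The homeomorphism.} Let $N$ be a large absolute constant and let $M>N$. Put $\ell_j=M^j$, $z_j=e^{-\ell_j}$ and $\vep_j=z_j^N$ for $j\ge1$. For $0\le c\le1$, let $r_j^\pm(c)=z_j^{3-c}$ for odd $j$ and $r_j^\pm(c)=z_j^{2+c}$ for even $j$, with one exception: $r_j^-(c)=z_j^{2+2c}$ when $j\equiv2\pmod4$. Define arcs
\[
\Gamma_j^\pm:\quad c\mapsto
\begin{cases}
\pm\bigl(z_j-r_j^\pm(c),\ z_{j+1}+r_{j+1}^\pm(c)\bigr),&j\text{ even},\\
\pm\bigl(z_{j+1}+r_{j+1}^\pm(c),\ z_j-r_j^\pm(c)\bigr),&j\text{ odd}.
\end{cases}
\]
Each is an increasing graph. The smallest rectangles containing them, which we call their boxes, are strictly ordered in both coordinates and tend to the origin. Add the origin, translate by multiples of $(2\pi,2\pi)$, and join consecutive arcs by segments. The result is the graph of some $\phi\in\mG$.

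\emph{The variations.} Let $n$ be even. Let $\nu_j^+$ be the image of $dc$ on $\Gamma_j^+$. Let $\nu_j^-$ be the image on $\Gamma_j^-$ of $dc$ if $n\equiv0\pmod4$, and of $2\,dc|_{[0,1/2]}$ if $n\equiv2\pmod4$. In both cases the $x$-projection of $\nu_n^\pm$ is $dr/(\ell_nr)$, where $x=\pm(z_n-r)$ and $z_n^3\le r\le z_n^2$.

For $j<n$, take the density of the $x$-projection of $\pm(-1)^j\nu_j^\pm$. Cut it off linearly over a length $z_n^6$ at both ends of its support, and add $\vep_n$ times the result to $\phi$. On these arcs, the first two derivatives of $\phi$ and $\phi^{-1}$, the densities, and their Lipschitz constants are all $O(z_n^{-C})$, with $C$ absolute. So, if $N$ is large, the new graph is increasing and stays in the same boxes. The projections of the corresponding pieces of $\chi_{\psi_n}dx\,dy/\vep_n$ differ from those of $\pm(-1)^j\nu_j^\pm$ by total mass $O(z_n)$, and have densities $O(z_{j+1}^{-4})$.

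On $[0,z_n]$ put $\psi_n=\max(\phi,\Lambda)$, where
\[
\Lambda(z_n-r)=\frac{\vep_n}{\ell_n}\Bigl(\frac1{r+z_n^3}-\frac1{z_n^2}\Bigr).
\]
On $[-z_n,0]$ put $\psi_n(x)=\min(\phi(x),-\Lambda(-x))$. This does not change the values at $0$ and $\pm z_n$. Elsewhere let $\psi_n=\phi$, and extend periodically. Then $\psi_n\in\mG$ and $\psi_n\to\phi$. We call the two regions added in this step the lenses. They carry the signs $\pm$, and up to area $O(\vep_n/\ell_n)$ they are
\[
\pm\bigl\{(z_n-r,y):\ z_n^3<r<z_n^2,\ 0<y<\vep_n/(\ell_nr)\bigr\}.
\]
After division by $\vep_n$, and up to mass $O(1/\ell_n)$, their $x$-projections are those of $\nu_n^\pm$. Their $y$-projections are, to the same accuracy, $dy/(\ell_n|y|)$ on two intervals symmetric about $0$.

\emph{Boundedness.} Apart from these errors and a bounded density near $y=\pm z_1$, the projections of $\chi_{\psi_n}dx\,dy/\vep_n$ are sums of differences of two mirror image probability measures. There is one such difference at each of $\pm z_j$ for $2\le j\le n$, and one at $y=0$, to which we give the index $j=n$. The primitive of such a difference is a truncated logarithm of the distance to its center. It is the trace of a radial function with Dirichlet integral $O(1/\ell_j)$. So the difference has $H^{-1/2}$ norm $O(\ell_j^{-1/2})$, and these norms are summable.

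A density with $L^1$ norm at most $m$ and supremum at most $d$ has $H^{-1/2}$ norm at most $Cm\sqrt{\log(2+d/m)}$. This follows by splitting its Fourier series at frequency $2+d/m$. The errors therefore contribute $O(\ell_n^{-1/2})$. On the $j$th piece we have $e^{i\theta}-1=O(z_j)$. So inserting the factor $e^{i\theta}$ contributes at most $C\sum z_j\ell_{j+1}^{1/2}<\infty$. Thus $\|\Delta t\|=O(\vep_n)$, and $L_n$ is bounded by Theorem \ref{thmtau}.

\emph{The pairing.} Let $n\equiv0$ and $n'\equiv2\pmod4$, with $n'>n$. By \eqref{kernel},
\[
\omega(L_n,L_{n'})=\frac1{2\pi i}\iint k(p,p')\,e^{i(\theta+\theta')}\,\frac{\chi_{\psi_n}(p)}{\vep_n}\,\frac{\chi_{\psi_{n'}}(p')}{\vep_{n'}} .
\]
There are two kinds of discordant pairs. In the first, both points lie in the same box, with $j<n$. Then $|x-x'|=O(\vep_nz_n^{-C})$, and these pairs contribute $O(z_n)$. In the second, $p$ lies in a lens of $\psi_n$, and $p'$ lies in the box of $\Gamma_n^\pm$ on the same side. There $\theta$ and $\theta'$ are $O(z_n)$, and the two signs agree. Also $|y|>2z_{n+1}>|y'|$, except on a part of the lens of relative area $O(z_n)$.

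Write $|x|=z_n-z_n^{2+c}$ and $|x'|=z_n-z_n^{2+c'}$. Up to errors that tend to zero, such a pair is discordant exactly when $c'>c$, and $c$ is uniformly distributed on $[0,1]$. On the right side $k=-1$ and $c'$ is uniform on $[0,1]$, which gives $-1/2$. On the left side $k=1$ and $c'$ is uniform on $[0,1/2]$, which gives $1/4$. Hence $\omega(L_n,L_{n'})\to i/(8\pi)$ as $n\to\infty$, uniformly in $n'$. Taking weak limits along subsequences, first in $n'$ and then in $n$, we obtain $\omega(L,L')=i/(8\pi)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} L. Ahlfors and A. Beurling, \emph{Conformal invariants and function-theoretic null-sets}, Acta Math. \textbf{83} (1950), 101--129.
\bibitem{Bis} C. J. Bishop, \emph{Conformal welding and Koebe's theorem}, Ann. of Math. \textbf{166} (2007), 613--656.
\bibitem{Cou} R. Courant, \emph{Dirichlet's principle, conformal mapping, and minimal surfaces}, Interscience, 1950.
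\bibitem{EKMR} O. El-Fallah, K. Kellay, J. Mashreghi and T. Ransford, \emph{A primer on the Dirichlet space}, Cambridge University Press, 2014.
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, second edition, de Gruyter, 2011.
\bibitem{Ham} D. H. Hamilton, \emph{Generalized conformal welding}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{16} (1991), 333--343.
\bibitem{HL} R. Hu and H. Liu, \emph{Conformal welding is injective exactly at conformally removable Jordan curves}, arXiv:2612.41680.
\bibitem{JS} P. W. Jones and S. K. Smirnov, \emph{Removability theorems for Sobolev functions and quasiconformal maps}, Ark. Mat. \textbf{38} (2000), 263--279.
\bibitem{NS} S. Nag and D. Sullivan, \emph{Teichm\"uller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle}, Osaka J. Math. \textbf{32} (1995), 1--34.
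\bibitem{Pom} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.
\bibitem{Por} S. J. Poreda, \emph{A characterization of badly approximable functions}, Trans. Amer. Math. Soc. \textbf{169} (1972), 249--256.
\bibitem{Rod} A. Rodriguez, \emph{Flexible curves and Hausdorff dimension}, arXiv:2601.14125.
\bibitem{SS} W. Smith and D. A. Stegenga, \emph{Exponential integrability of the quasi-hyperbolic metric on H\"older domains}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{16} (1991), 345--360.
\bibitem{TT} K. Takasaki and T. Takebe, \emph{Integrable hierarchies and dispersionless limit}, Rev. Math. Phys. \textbf{7} (1995), 743--808.
\bibitem{TaT} L. A. Takhtajan and L.-P. Teo, \emph{Weil--Petersson metric on the universal Teichm\"uller space}, Mem. Amer. Math. Soc. \textbf{183} (2006), no. 861.
\bibitem{Teo03} L.-P. Teo, \emph{Analytic functions and integrable hierarchies---characterization of tau functions}, Lett. Math. Phys. \textbf{64} (2003), 75--92.
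\bibitem{Teo08} L.-P. Teo, \emph{Conformal weldings and dispersionless Toda hierarchy}, arXiv:0808.0727.
\bibitem{Teo09} L.-P. Teo, \emph{Conformal mappings and dispersionless Toda hierarchy}, Comm. Math. Phys. \textbf{292} (2009), 391--415; arXiv:0905.3599.
\bibitem{Teo10} L.-P. Teo, \emph{Conformal mappings and dispersionless Toda hierarchy II: general string equations}, Comm. Math. Phys. \textbf{297} (2010), 447--474; arXiv:0906.3565.
\bibitem{WZ} P. B. Wiegmann and A. Zabrodin, \emph{Conformal maps and integrable hierarchies}, Comm. Math. Phys. \textbf{213} (2000), 523--538.
\end{thebibliography}

\end{document}
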